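\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\pp}{{\mathfrak p}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cores}{cores}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Norm identities and Brauer--Manin obstructions on degree 2 K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Corn and Nakahara on Brauer--Manin obstructions, of orders 2 and 3, on diagonal K3 surfaces of degree 2. After reading the equation of the surface as a factorization of a norm, we obtain two representatives for the Brauer class and evaluate whichever is more convenient. For the class of order 3 this reduces every local invariant to a question in a residue field. For the quaternion class, Hilbert reciprocity replaces a list of 24 cases by one congruence, and two of the original hypotheses are not needed. Neither the Picard group nor a computer is used.
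\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety $X/\Q$ violates the Hasse principle if $X(\Q)$ is empty although $X(\Q_v)$ is nonempty for every place $v$. Following Manin \cite{manin}, one says that $\calA\in\Br(X)$ gives a \emph{Brauer--Manin obstruction to the Hasse principle} if $X$ has adelic points and $\sum_v\inv_v\calA(P_v)\ne0$ for each adelic point $(P_v)$. Global reciprocity then excludes rational points. The obstruction is \emph{algebraic} if $\calA$ lies in $\Br_1(X)=\ker(\Br(X)\to\Br(\Xbar))$. Ieronymou and Skorobogatov \cite{is} raised the question of obstructions of odd order on K3 surfaces. Corn and Nakahara \cite{cn} found the first one, along with a family of obstructions of order 2, among the surfaces
\begin{equation}\label{k3}
X\colon\qquad w^2=Ax^6+By^6+Cz^6\qquad(ABC\neq0),
\end{equation}
where $w$ has weight 3 and $x,y,z$ have weight 1. Berg and V\'arilly-Alvarado \cite{bva} later found a transcendental obstruction of order 3.

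\subsection{Earlier proofs} The classes in \cite{cn} are extracted from the Galois module $\Pic(\Xbar)$. The proof for the class of order 3 uses MAGMA to determine this module, to descend the class to $\Q$, and to evaluate it at 2 and 7. Gvirtz-Chen, Loughran and Nakahara \cite[\S2.3]{gln} showed that the construction needs no Picard group: they compute residues, apply purity, and descend by corestriction. They go on to study local invariants in these families and to count the surfaces with an obstruction. Theirs is the closest earlier work, and we take the use of purity and corestriction from it.

\subsection{Norm identities} Our main simplification is in the evaluation of the classes. In \cite{cn} and \cite[\S2.3]{gln} the class of order 3 is written in terms of the quotient of $w-\sqrt{-3}x^3$ by $w+\sqrt{-3}x^3$. A norm identity allows us to write it in terms of either factor alone. At each local point, either the class vanishes for a trivial reason or one of the two factors is a unit, and then only the residue of that unit matters. There are no valuations of the quotient to track and no density argument. The same two expressions show that the class is unramified.

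Passing between the two factors of a norm is a classical device, familiar from the examples of Iskovskikh \cite{isk} and of Birch and Swinnerton-Dyer \cite{bsd}. Corn and Nakahara use it for their quaternion algebra, and make a related substitution in their calculation at 7. In the quaternion case our additional observation is that the constant algebra $(a,2b)$ in their formulas is split. We obtain their two theorems, the first with weaker hypotheses.

\begin{theorem}[Theorem \ref{quat}]\label{intro2}
Let $a,b,c$ be nonzero integers and let $X/\Q$ be the surface $w^2=4ax^6+2by^6+2bc^3z^6$. The class of
\[
\calA=\left(\Q(\sqrt{-ac})/\Q,\ \frac{y^2+cz^2}{x^2}\right)
\]
belongs to $\Br_1(X)$. Under the conditions of Theorem \ref{quat}, and in particular under those of \cite[Theorem 4.1]{cn}, it gives a Brauer--Manin obstruction to the Hasse principle.
\end{theorem}

\begin{theorem}[Theorem \ref{odd}]\label{intro3}
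Let $k=\Q(\sqrt{-3})$ and let $X/\Q$ be the surface
\[
w^2=-3x^6+97y^6+97\cdot28\cdot8z^6.
\]
There is a class $\calA\in\Br_1(X)$ of order 3 which gives a Brauer--Manin obstruction to the Hasse principle and which satisfies, for a suitable generator of $\Gal(k(\sqrt[3]{28})/k)$,
\[
\calA_k=\left(k(\sqrt[3]{28})/k,\ \frac{w-\sqrt{-3}x^3}{w+\sqrt{-3}x^3}\right).
\]
\end{theorem}

The proof works for infinitely many primes in place of 97 (Remark \ref{family}). Sections \ref{S:quat} and \ref{S:odd} are independent of each other. We use no result of \cite{cn} or \cite{gln}, and we do not revisit their determination of the full Picard and Brauer groups.

\section{Cyclic algebras}

\subsection{Standard facts} Let $n\in\{2,3\}$, and let $F$ be a field of characteristic 0 with a chosen primitive $n$th root of unity $\zeta$. For $d,e\in F^\times$, write $(d,e)_n\in\Br(F)[n]$ for the class of the algebra with generators $i,j$ and relations $i^n=d$, $j^n=e$, $ji=\zeta ij$. This is the cyclic algebra $(F(\sqrt[n]{d})/F,e)$ for the generator $\sqrt[n]d\mapsto\zeta\sqrt[n]d$. The symbol is bimultiplicative and antisymmetric, and it vanishes when $e$ is a norm from $F(\sqrt[n]d)$, for example when $e=s^n-dt^n$. If $F$ is a finite extension of $\Q_p$ with normalized valuation $\nu$, and $p\ne n$, then for every \emph{unit} $e$,
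\begin{equation}\label{tame}
(d,e)_n=0\iff n\mid\nu(d)\ \text{ or $e$ is an $n$th power in the residue field.}
\end{equation}
See \cite[Chapter XIV]{serreLF}.

Put $[d,e]_v=\inv_v(d,e)_2$ for $d,e\in\Q_v^\times$. Hilbert reciprocity states that $\sum_v[d,e]_v=0$ for $d,e\in\Q^\times$. For $d,e\in\Z_2^\times$ one has \cite[Chapter III]{serreCA}
\begin{equation}\label{dyadic}
[d,e]_2\neq0\iff d\equiv e\equiv3\bmod4,\qquad [d,2]_2\neq0\iff d\equiv\pm3\bmod 8.
\end{equation}

Finally, let $V$ be a smooth integral variety over a field of characteristic 0. Then $\Br(V)$ injects into the Brauer group of the function field. By Grothendieck's purity theorem, the image consists of the classes that extend to a neighborhood of each point of codimension 1 \cite[\S\S3.5, 3.7]{cts}.

\subsection{Classes from a factored norm} Both constructions are instances of the next lemma.

\begin{lemma}\label{norm}
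Let $X$ be a surface \eqref{k3} over a number field $k$ containing $\zeta$, and let $d\in k^\times$. Let $g,h$ be forms of degrees divisible by $n$, nonzero on $X$ and with finitely many common zeros on $\Xbar$. Suppose that
\[
gh=s^n-dt^n\quad\text{on }X
\]
for forms $s,t$ of degree $(\deg g+\deg h)/n$. Then
\[
\alpha:=(d,\,g/x^{\deg g})_n=-(d,\,h/x^{\deg h})_n
\]
lies in $\Br_1(X)$. For a field $F\supseteq k$ and a point $P\in X(F)$, with any choice of coordinates in $F$,
\[
\alpha(P)=\begin{cases}
(d,g(P))_n&\text{if }g(P)\ne0,\\
-(d,h(P))_n&\text{if }h(P)\ne0,\\
0&\text{if $d$ is an $n$th power in $F$.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The symbol $(d,\cdot)_n$ kills norms and $n$th powers, so for each $\ell\in\{x,y,z\}$ we have
\[
\alpha=(d,\,g/\ell^{\deg g})_n=-(d,\,h/\ell^{\deg h})_n\quad\text{in }\Br k(X).
\]
These symbols define Azumaya algebras on $\{g\ell\ne0\}$ and $\{h\ell\neq0\}$ respectively. The six open sets cover all but finitely many points of the smooth surface $X$, so $\alpha\in\Br(X)$ by purity, and the first two formulas follow. If $d$ is an $n$th power in $F$, then $\alpha$ vanishes in $\Br F(X)$, hence in $\Br(X_F)$. This gives the third formula and shows that $\alpha$ is algebraic.
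\end{proof}

\section{Quaternion obstructions to the Hasse principle}\label{S:quat}

Let $X$ and $\calA$ be as in Theorem \ref{intro2}. Put $q=y^2+cz^2$ and $r=y^4-cy^2z^2+c^2z^4$, so that the equation of $X$ reads
\[
q\cdot 2br=w^2-a(2x^3)^2.
\]
Since $r=q^2-3cy^2z^2$, the common zeros of $q$ and $r$ are the two points with $y=z=0$. Also $(-c,q/x^2)_2=0$, because $q/x^2$ is a norm. Lemma \ref{norm} therefore gives, for all nonzero $a,b,c$,
\[
\calA=(a,\,q/x^2)_2=(a,\,2br/x^4)_2\in\Br_1(X).
\]

We keep the numbering of the conditions in \cite[Theorem 4.1]{cn}. Condition (i) of that theorem, which restricts the exponents of primes in $a$ and $b$, is omitted. So is the requirement $\left(\frac{-c}{p}\right)=1$ in (vi).

\begin{theorem}\label{quat}
Suppose that $a,b,c$ are odd and that
\begin{enumerate}
\item[(ii)] $c$ is squarefree;
\item[(iii)] $a$ and $b$ are not both negative;
\item[(iv)] $a\equiv1$ or $-ac\equiv1\pmod3$;
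\item[(v)] each prime $p\mid a$ satisfies $p\mid c$ and $\left(\frac{2b}p\right)=1$;
\item[(vi)] each prime $p\mid b$ satisfies $\left(\frac ap\right)=1$;
\item[(vii)] if $4a$ and $2b$ are the same nonsquare modulo $7$, then $7\nmid c$;
\item[(viii)] modulo $8$, the triple $(a,b,c)$ lies in one of the sets
\begin{gather*}
\{3\}\times\{3,7\}\times\{3,7\},\qquad \{7\}\times\{1,5\}\times\{3,7\},\\
\{3\}\times\{1,5\}\times\{1\},\qquad\{5\}\times\{1,3,5,7\}\times\{1,5,7\},\qquad\{7\}\times\{3,7\}\times\{5\}.
\end{gather*}
\end{enumerate}
Then $\calA$ gives a Brauer--Manin obstruction to the Hasse principle on $X$. More precisely:
\begin{enumerate}
\item[(a)] $X(\Q_v)\ne\emptyset$ for every $v$;
\item[(b)] $\inv_v\calA$ vanishes on $X(\Q_v)$ for $v\ne2$;
\item[(c)] $\inv_2\calA$ is identically $1/2$ on $X(\Q_2)$.
\end{enumerate}
\end{theorem}

\subsection{A consequence of reciprocity} At $\infty$ and at the primes dividing $ab$, one of $a$ and $2b$ is a local square, by (iii), (v) and (vi). At the other odd primes both are units. So $[a,2b]_v=0$ for all $v\ne2$, and by reciprocity also for $v=2$. By \eqref{dyadic} this excludes the second row of (viii), whence
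\begin{equation}\label{mod4}
a\equiv c\equiv3\pmod4.
\end{equation}
It also shows that for every $v$ and every $P\in X(\Q_v)$,
\begin{equation}\label{qr}
\inv_v\calA(P)=[a,q(P)]_v\ \text{ if }q(P)\ne0,\qquad
\inv_v\calA(P)=[a,r(P)]_v\ \text{ if }r(P)\ne0.
\end{equation}

\subsection{Proof of (a)} This step follows \cite{cn}. Put $A=4a$ and $B=2b$. If either is a square in $\Q_v$, there is a point with two of $x,y,z$ zero. This leaves $p=2$ and the odd primes $p\nmid ab$ modulo which $A$ and $B$ are both nonsquares.

For $p\ge17$, the smooth genus 2 curve $w^2=Ax^6+By^6$ over $\F_p$ has at least $p+1-4\sqrt p>0$ points by Weil's bound, and they lift by Hensel's lemma. For smaller odd $p$ it is enough to make $Ax^6+By^6+Bc^3z^6$ a nonzero square in $\F_p$.
\begin{itemize}
\item For $p=3,5,11$, the form $As^2+Bt^2$ represents 1, and all $s,t\in\F_p$ are cubes.
\item For $p=13$, we have $B/A\in\{\pm1,\pm3,\pm4\}$ and $-1=2^6$. So $Ax^6+By^6$ takes one of the values $2A,-2A,5A$, all of which are squares.
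\item For $p=7$, if $A\ne B$ then $A+B\in\{1,2,4\}$. If $A=B$, then $c^3=\pm1$ by (vii), and we obtain one of the squares $A+B+Bc^3=3B$ or $Bc^3=-B$.
\end{itemize}
For $p=2$, take $(w,x,z)=(0,0,1)$ if $c\equiv7\bmod 8$, and $(w,x,z)=(2,1,1)$ if $c\equiv3\bmod8$. The equation becomes $y^6=-c^3$ or $y^6=2(1-a)/b-c^3$. By \eqref{mod4} the right side lies in $1+8\Z_2$, so it is a sixth power.

\subsection{Proof of (b)} We may assume that $a$ is not a square in $\Q_v$. Then $(y,z)\ne(0,0)$ at every $\Q_v$-point, and we apply \eqref{qr}.

If $v=\infty$ or $v=p\mid c$, then $r$ is a nonzero square. Indeed, $r>0$ in the real case. If $p\mid c$, then $y^2$ and $cz^2$ have different valuations by (ii), so $r$ is $y^4$ or $c^2z^4$ times an element of $1+p\Z_p$.

If $v=p\nmid2c$, then $a$ is a unit by (v). Scale the point so that $y,z$ are coprime elements of $\Z_p$. It suffices to see that $q$ or $r$ is a unit. For $p\ne3$, if $p\mid q$ then $p\nmid y$ and $r\equiv3y^4\not\equiv0$. For $p=3$, we have $a\equiv-1$, so $c\equiv1$ by (iv) and $q\equiv y^2+z^2\not\equiv0$.

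\subsection{Proof of (c)} Take $x,y,z\in\Z_2$ not all even. Then $w$ is even, and the equation modulo 4 gives $y\equiv z\bmod2$. If both were even, $x$ would be odd and $(w/2)^2\equiv a\equiv3\bmod4$, which is impossible. So both are odd, $r\equiv2-c\equiv3\bmod4$, and $[a,r]_2=1/2$ by \eqref{dyadic}. \qed

\begin{remark}
As noted in \cite{cn}, the hypotheses hold for $(a,b,c)=(-1,1,c)$ with $c$ any squarefree integer congruent to 7 modulo 12.
\end{remark}

\section{An obstruction of order 3}\label{S:odd}

Let $m$ be a prime with $m\equiv1\bmod{24}$ and $m\equiv-1\bmod7$, and consider
\[
X\colon\qquad w^2+3x^6=m(y^6+224z^6).
\]
The surface of Theorem \ref{intro3} is the case $m=97$.

\subsection{The cyclic algebra} Let $\zeta$ be a primitive cube root of unity, $\theta=1+2\zeta=\sqrt{-3}$, and $k=\Q(\theta)$. Put $u=w+\theta x^3$ and $u'=w-\theta x^3$. Multiplied by $m^2$, the equation of $X$ reads
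\[
mu\cdot mu'=(my^2)^3-28(-2mz^2)^3.
\]
The common zeros of $u$ and $u'$ are the six points with $w=x=0$. By Lemma \ref{norm},
\begin{equation}\label{B}
\calB:=(28,\,mu/x^3)_3=-(28,\,mu'/x^3)_3\in\Br_1(X_k).
\end{equation}
It follows that $(28,u'/u)_3=-2\calB=\calB$. Thus $\calB$ is the cyclic algebra displayed in Theorem \ref{intro3}.

The nontrivial automorphism $\tau$ of $k$ inverts both $\zeta$ and $u'/u$. Replacing the generator $j$ by $j^{-1}$ in the presentation of $(28,u'/u)_3$ has the same effect, so $\tau\calB=\calB$. Using corestriction along the \'etale double cover $X_k\to X$ \cite[\S3.8]{cts}, set
\[
\calA=-\cores_{k/\Q}\calB\in\Br(X)[3].
\]
Then $\calA_k=-(\calB+\tau\calB)=\calB$. In particular, $\calA$ is algebraic.

\subsection{The counterexamples} Since $5^3=28+97$, the following theorem applies to $m=97$.

\begin{theorem}\label{odd}
Suppose that $28$ is a cube modulo $m$. Then $X$ is everywhere locally soluble, and for every $P\in X(\Q_v)$ we have $\calA(P)\ne0$ if and only if $v=7$. Hence $\calA$ has order 3 and gives a Brauer--Manin obstruction to the Hasse principle.
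\end{theorem}

\begin{proof}
Over $\R$, $\Q_2$ and $\Q_3$ there is the point $(w:x:y:z)=(\sqrt m:0:1:0)$. For $p\equiv1\bmod3$ there is $(\sqrt{-3}:1:0:0)$. For odd $p\equiv2\bmod3$, the nondegenerate form $-3s^2+mt^2$ represents 1 over $\F_p$, and every element of $\F_p$ is a cube. So there is a point modulo $p$ with $w=1$ and $z=0$, and it lifts.

The invariant at $\infty$ is zero because $\Br(\R)[3]=0$. Let $P\in X(\Q_p)$ and let $\pp$ be a prime of $k$ above $p$. Since $[k_\pp:\Q_p]\le2$, we have $\calA(P)=0$ if and only if $\calB(P)=0$ in $\Br(k_\pp)$. This vanishing holds whenever 28 is a cube in $\Q_p$. That covers $p=m$, and also $p=3$ since $28\equiv1\bmod27$. Assume from now on that 28 is not a cube in $\Q_p$, so that $p\nmid3m$. Choose coordinates of $P$ in $\Z_p$ with $x,y,z$ not all divisible by $p$.

\smallskip
\emph{Step 1: one of $u,u'$ is a unit at $\pp$.} Suppose that both lie in $\pp$.

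If $p$ is odd, then $p$ divides $w$ and $x$. Hence $p^2\mid y^6+224z^6$, and $p\nmid z$ because otherwise $p\mid y$ as well. For $p=7$ this contradicts $\nu_7(224)=1$. For $p\neq7$ it gives $28\equiv(-y^2/(2z^2))^3\bmod p$, which makes 28 a cube in $\Q_p$.

If $p=2$, then $uu'=w^2+3x^6$ is even, so $y$ is even and $w^2+3x^6\equiv32z^6\bmod64$. As $-3$ is not a square modulo 8, $x$ is even. Then $z$ is odd and $w^2\equiv32\bmod64$, which is impossible.

\smallskip
\emph{Step 2: the residue of the unit.} The automorphism $x\mapsto-x$ of $X$ exchanges $u$ and $u'$, and so sends $\calB$ to $-\calB$. We may therefore assume that $u$ is a unit. By Lemma \ref{norm}, $\calB(P)=(28,mu)_3$. By \eqref{tame},
\[
\calB(P)\ne0\iff p\in\{2,7\}\ \text{ and $mu$ is not a cube modulo $\pp$.}
\]

For $p=2$ we have $\theta\equiv1\bmod\pp$. The residue of $mu$ thus lies in $\F_2^\times=\{1\}$, and $\calB(P)=0$.

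For $p=7$ the residue field is $\F_7$, where $\theta=\pm2$ and the nonzero cubes are $\pm1$. The equation reduces to $w^2+3x^6\equiv-y^6$. If $7\nmid y$, then $w^2\equiv-1$ or $-4$, and neither is a square. So $7\mid y$ and $uu'\equiv0$, which forces $u'\equiv0$. Therefore
\[
mu\equiv-(u-u')=-2\theta x^3\equiv\pm4\pmod\pp.
\]
This is not a cube, so $\calB(P)\ne0$.
\end{proof}

\begin{remark}\label{family}
The theorem applies to every prime $m\equiv97\bmod168$ that splits completely in $k(\sqrt[3]{28})$. This field meets the 168th cyclotomic field in $k$, and $97\equiv1\bmod3$. So there are infinitely many such primes, by Chebotarev's theorem.

The family in \cite[Remark 5.2]{cn} is described by congruences alone, but the condition that 28 be a cube modulo $m$ is necessary for $\calA$ to obstruct. If it fails, the computations at $p\ne m$ are unchanged. At $p=m$, the class $\calB$ takes the value $(28,2m\theta)_3$ at $(\theta:1:0:0)\in X(\Q_m)$, and this is nonzero by \eqref{tame} and antisymmetry. It takes the opposite value at $(\theta:-1:0:0)$. One of these two points cancels the contribution of any given point of $X(\Q_7)$.
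\end{remark}

\end{document}
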